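\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\ds}{ds}
\DeclareMathOperator{\ns}{ns}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\csch}{csch}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\begin{center}
{\LARGE\bf Nonlocal Superposed Solutions with Moving Centres:\\[2mm] Coupled mKdV Equations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract:}
Khare and Saxena asked whether their coupled nonlocal modified Korteweg-de Vries (mKdV) model has superpositions of two kinks or of two pulses, and whether it has periodic superposed solutions with non-proportional fields. We answer both questions in the affirmative by letting the shifts and amplitudes depend on time. We obtain two-term hyperbolic and periodic solutions and prove that they are the only two-term superpositions with a varying separation. We also obtain superpositions of three kinks and three pulses, of any number of periodic pulses, and solutions without parity for an open set of couplings. Finally, for arbitrary real couplings we determine the profiles of all travelling waves built from any number of kinks and pulses of a common width at real positions. None of them consists of two kinks or of two pulses.

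\section{Introduction}

A sum of solutions of a nonlinear equation is in general not a solution. Nevertheless, many nonlinear wave equations have exact solutions which are linear combinations of shifted kinks or pulses. Periodic examples were found in \cite{ksu} and were later explained by generalized Landen transformations \cite{landen}. Khare and Saxena obtained two-term superpositions for coupled equations \cite{ks1,ks4} and for nonlocal equations \cite{ks2}.

In \cite{ks3} they turned to equations which are both coupled and nonlocal. For the nonlinear Schr\"odinger model they found superposed solutions of many types. For the mKdV model with non-proportional fields they found only one type, a constant plus a kink and an antikink. Their first two open problems ask for periodic superposed solutions of this model, and for superpositions of two kinks or two pulses. Further solutions appear in \cite{ks5}. As far as we know, the shifts are constant in all superposed solutions of the model obtained so far.

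In this paper we settle both problems. The key step is to let the centres of the constituents move relative to each other. This gives the required solutions, and Theorem 1 shows that our list of two-term solutions with a varying separation is complete. Theorem 2 explains why they cannot be found with the travelling wave ansatz of \cite{ks3}. It holds for all real couplings and for any number of terms.

Our method, following the poles in the complex plane, goes back to \cite{amm,kri}. The closest work is that of Rudneva and Zabrodin \cite{rz}, who derived the pole dynamics for the linear equation $\psi_t=\psi_{xxx}+6U\psi_x$ of the BKP hierarchy. Lemma 1 below is a two-pole case of their calculation. Here the potential must in addition be a prescribed quadratic expression in two real solutions and their reflections. For special couplings the local counterpart of the model is the integrable vector mKdV equation, whose solitons are well studied \cite{ih,tsu,fk}. Our hyperbolic solutions are two-soliton solutions of that kind on a nonzero background. What we show about them is that they solve the nonlocal model and are real superpositions at all times.

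The paper is arranged as follows. Section 2 introduces the model and the basic construction. Section 3 presents the hyperbolic and the periodic solutions and proves uniqueness. Section 4 deals with travelling waves, and Section 5 lists some open problems. The two appendices contain the proof of Theorem 2 and the verification of the three-term solution.

\section{A Coupled Nonlocal mKdV Model}

Write $\tilde u(x,t)=u(-x,-t)$. The model of \cite{ks3} is
\be\label{model}
u_t+u_{xxx}+V_1u_x=0,\quad v_t+v_{xxx}+V_2v_x=0,\quad
V_i=6\,(g_{i1}u\tilde u+g_{i2}v\tilde v),
\ee
with real fields and couplings. Since $\tilde V_i=V_i$, the reflected fields $\tilde u,\tilde v$ obey the same linear equations as $u,v$. We call $u$ even or odd if $\tilde u=\pm u$. The scaling $u\to\beta u(\beta x,\beta^3t)$, and likewise for $v$, restores an arbitrary width in all formulas below.

For $0<m\le1$ we use the notation
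\[
(F_1,F_2,F_3)=(\dn,\sqrt m\cn,\sqrt m\sn),\qquad (f_1,f_2,f_3)=(\cs,\ds,\ns),
\]
\[
(e_1,e_2,e_3)=\tfrac13(2-m,\;2m-1,\;-1-m).
\]
Then $F_\alpha(y+iK')=\iota_\alpha f_\alpha(y)$ with $\iota_1=\iota_2=-i$ and $\iota_3=1$ \cite{as}. We put $\kappa_\alpha=\iota_\alpha^2$. The function $\wp=f_\alpha^2+e_\alpha=y^{-2}+O(y^2)$ does not depend on $\alpha$, and for any permutation $(\alpha,\beta,\gamma)$ of $(1,2,3)$,
\be\label{ids}
f_\alpha'=-f_\beta f_\gamma,\quad 2f_\alpha f_\alpha'=\wp',\quad
f_\alpha''=(2\wp+e_\alpha)f_\alpha,\quad f_\alpha'''=(6\wp-3e_\alpha)f_\alpha' .
\ee
At $m=1$ we have $F_1=F_2=\sech$, $F_3=\tanh$, $K=\infty$ and $K'=\pi/2$.

Let $x_1(t),x_2(t)$ be two real centres with separation $d=x_1-x_2\in(0,2K)$. Put $z=x-iK'$ and $\wp_j=\wp(z-x_j)=e_1-\dn^2(x-x_j)$. Comparing poles and the constant term at $z=x_1$ gives
\be\label{prod}
f_\alpha(z-x_1)f_\alpha(z-x_2)=f_\alpha(d)\,G+f_\alpha'(d).
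\ee
Here $G$ is the function with the periods of $\wp$, simple poles of residues $1$ and $-1$ at $x_1$ and $x_2$, and no constant term at $x_1$ (for $m=1$ it is bounded at infinity). It does not depend on $\alpha$. From now on $f_\alpha$, $\wp$ and their derivatives are evaluated at $d$ unless another argument is shown.

\begin{lemma}
Let $V=V_0(t)-6(\wp_1+\wp_2)$ and $S_\alpha=\dot x_1+\dot x_2-2V_0+6e_\alpha+12\wp$. The function
$u_0(t)+a_1(t)F_\alpha(x-x_1)+a_2(t)F_\alpha(x-x_2)$ solves $\psi_t+\psi_{xxx}+V\psi_x=0$ if and only if $\dot u_0=0$ and
\begin{align}
a_1(S_\alpha+\dot d)&=12a_2f_\alpha', & a_2(S_\alpha-\dot d)&=12a_1f_\alpha',\label{ca}\\
\dot a_1&=6(a_2f_\alpha''-a_1\wp'), & \dot a_2&=6(a_2\wp'-a_1f_\alpha'').\label{cb}
\end{align}
\end{lemma}

\begin{proof}
Write $f_{(j)}=f_\alpha(z-x_j)$. By (\ref{ids}), the left side of the equation is $\dot u_0+\iota_\alpha R$, where
\[
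R=\sum_j\big[\dot a_jf_{(j)}+(V_0-3e_\alpha-\dot x_j)a_jf_{(j)}'\big]-6\big(a_1f_{(1)}'\wp_2+a_2f_{(2)}'\wp_1\big).
\]
The double poles of $R$ cancel exactly when (\ref{ca}) holds, and the simple poles exactly when (\ref{cb}) holds. In that case $R$ is bounded and entire, hence independent of $z$. It vanishes because it changes sign under a period of $\wp$. The only exception is $F_\alpha=\tanh$, where $R$ vanishes because its limits at $x\to\pm\infty$ are opposite.
\end{proof}

Eq.~(\ref{ca}) requires $\dot d^2=S_\alpha^2-144f_\alpha'^2$. For two different functions $F_\alpha$ and $F_\beta$ to share the same centres, this expression must be the same for both. Using $f_\alpha'^2-f_\beta'^2=(e_\alpha-e_\beta)f_\gamma^2$, one finds that this happens exactly when
\be\label{k}
\dot x_1+\dot x_2-2V_0=-9e_\gamma .
\ee
Then $S_\alpha=12f_\gamma^2+3(e_\alpha-e_\beta)$ and
\be\label{energy}
\dot d^2=S_\alpha^2-144f_\alpha'^2=9(e_\alpha-e_\beta)^2-216\,e_\gamma f_\gamma^2 .
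\ee

We pair the kink $F_3$ with a pulse $F_p$, $p\in\{1,2\}$, so that $\gamma=q:=3-p$. Put $\nu=e_p-e_3$. With $w=\cn d$, Eq.~(\ref{energy}) becomes
\[
\dot w^2=9(1-m+mw^2)\times\begin{cases}m^2-(4-m)^2w^2,&p=2,\\(4m-3)^2-(4m-1)^2w^2,&p=1.\end{cases}
\]
It is therefore solved by
\be\label{d}
\cn(d,m)=r\cn(\Omega t+t_0,\mu),
\ee
with the following parameters.
\begin{center}
\begin{tabular}{c|c|c|c|c|c|c}
pulse & range of $m$ & $\nu$ & $r$ & $\Omega$ & $\mu$ & $s$\\ \hline
cn & $0<m\le1$ & $m$ & $\frac{m}{4-m}$ & $3(4-3m)$ & $\frac{m^3}{(4-3m)^2}$ & $-1$\\[1mm]
dn & $\frac12<m\le1,\ m\ne\frac34$ & $1$ & $\frac{|4m-3|}{4m-1}$ & $3$ & $m(4m-3)^2$ & $\sgn(3-4m)$
\end{tabular}
\end{center}
As $0<r<1$, the separation is analytic in $t$ and stays in $(0,2K)$. Clearly $S_p>0$. Also $S_3^2=\dot d^2+144f_3'^2$ never vanishes, since $f_3'=0$ only at $d=K$, where $\dot d\neq0$. The last column is the sign of $S_3$, read off at $d=K$ (at $d\to\infty$ if $m=1$).

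We now define
\be\label{centres}
x_{1,2}=x_c-\tfrac{21}{2}e_qt\pm\tfrac12d ,
\ee
\be\label{amp}
(a_2+ia_1)^2=\frac{s}{3\nu}\,(\dot d+12if_3'),\qquad (b_2+ib_1)^2=\frac{1}{3\nu}\,(\dot d+12if_p'),
\ee
\be\label{phichi}
\phi=\sum_{j=1}^2a_jF_3(x-x_j),\qquad \chi=\sum_{j=1}^2b_jF_p(x-x_j).
\ee
The right sides of (\ref{amp}) never vanish, so the real amplitudes $a_j,b_j$ can be chosen analytic in $t$. The nonlocal model is not translation invariant, and we use four placements of the origin:
\[
T_+:\ t_0=0,\ x_c=0;\qquad T_-:\ t_0=2K(\mu),\ x_c=0;\qquad M_\pm:\ t_0=K(\mu),\ x_c=\mp K/2 .
\]
For $m=1$ only $T_+$ exists.

\begin{proposition}
Both $\phi$ and $\chi$ solve $\psi_t+\psi_{xxx}+V\psi_x=0$ with
\be\label{V}
V=-6(\wp_1+\wp_2+e_q)=6(\chi^2+s\phi^2).
\ee
In the placements $T_\pm$ and $M_\pm$ one has $\tilde\phi=\pm s\phi$ and $\tilde\chi=\epsilon'\chi$. In the cn case $\epsilon'=\mp1$. In the dn case $\epsilon'=-1$ for $T_\pm$ and $\epsilon'=1$ for $M_\pm$.
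\end{proposition}

\begin{proof}
With $V_0=-6e_q$, Eq.~(\ref{k}) holds. We treat both fields at once, with amplitudes $a_j$, index $\alpha\in\{p,3\}$ and $\lambda=\sgn(S_\alpha)/(3\nu)$. Put $Z=a_2+ia_1$. Eqs.~(\ref{energy}) and (\ref{amp}) give $|Z|^2=\lambda S_\alpha$, and so
\be\label{sq}
a_1^2=\tfrac\lambda2(S_\alpha-\dot d),\qquad a_2^2=\tfrac\lambda2(S_\alpha+\dot d),\qquad a_1a_2=6\lambda f_\alpha' .
\ee
This implies (\ref{ca}). Eq.~(\ref{cb}) reads $\dot Z=6\wp'\bar Z+6if_\alpha''Z$. After multiplication by $2Z$ it reduces to
\[
\ddot d=12\wp'S_\alpha-144f_\alpha'f_\alpha''=-108\,e_q\wp',
\]
which follows by differentiating (\ref{energy}).

Next, by (\ref{prod}) and (\ref{sq}), the square of the field multiplied by $\kappa_\alpha/\lambda$ is
\[
\tfrac12(S_\alpha-\dot d)\wp_1+\tfrac12(S_\alpha+\dot d)\wp_2-e_\alpha S_\alpha+6\wp'G+12f_\alpha'^2 .
\]
Subtract the case $\alpha=3$ from the case $\alpha=p$. We have $S_p-S_3=6\nu$, $f_p'^2-f_3'^2=\nu f_q^2$ and $e_pS_p-e_3S_3=12\nu f_q^2-3\nu e_q$. The result is $-3\nu(\chi^2+s\phi^2)=3\nu(\wp_1+\wp_2+e_q)$, which is (\ref{V}).

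In all four placements $\{x_1(t),x_2(t)\}=\{-x_1(-t),-x_2(-t)\}$ modulo $2K$. Thus $\tilde V=V$, and $\tilde\phi,\tilde\chi$ are superpositions with the same centres whose amplitudes obey the linear system (\ref{cb}). It is therefore enough to find the parities at $t=0$.

For $T_\pm$ we have $x_1=-x_2$ and $\dot d=0$ at $t=0$. The two amplitudes have equal size, and their product has the sign of $\lambda f_\alpha'$. The parities follow because $f_1'<0$, while $f_2'$ and $f_3'$ have the sign of $-\cn d$.

For $M_\pm$ we have $d=K$, $\dot d>0$ and $f_2'=f_3'=0$ at $t=0$. The centres are $(x_1,x_2)=(0,-K)$ for $M_+$ and $(K,0)$ for $M_-$. By (\ref{sq}), $\phi$ is a multiple of $\sn(x-x_1)$ if $s=-1$, and of $\sn(x-x_2)$ if $s=1$. In the cn case $\chi$ is a multiple of $\cn(x-x_2)$. Now $\sn x$ and $\cn(x+K)$ are odd, while $\sn(x+K)$, $\cn x$, $\dn x$ and $\dn(x+K)$ are even. This gives the stated parities.
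\end{proof}

\section{Superposed Solutions with Time-Dependent Parameters}

Except in Solution V, we take
\be\label{rows}
g_{11}=g_{21}=g_1,\qquad g_{12}=g_{22}=g_2 .
\ee
By Proposition 1, the pair
\be\label{uv}
u=\phi/\sqrt{|g_1|},\qquad v=\chi/\sqrt{|g_2|}
\ee
solves (\ref{model}) in the placements $T_\pm,M_\pm$ provided $\sgn g_1=\pm1$ and $\sgn g_2=\epsilon'$.

If $u$ is odd, one may add any constant $u_0$ to it. This changes $u\tilde u$ by $u_0^2$, and is compensated by replacing $x$ with $x-6g_1u_0^2t$. The same applies to $v$.

\subsection{Superposed Hyperbolic Kink and Pulse Solutions}

{\bf Solution I}

At $m=1$, Eqs.~(\ref{d})--(\ref{phichi}) give, for $g_1>0>g_2$,
\be\label{s1}
u=\frac1{\sqrt{g_1}}\,\frac{\sinh2y-3\sinh3t}{\cosh2y+3\cosh3t},\qquad
v=\frac{2\sqrt3}{\sqrt{|g_2|}}\,\frac{\sinh(y-3t/2)}{\cosh2y+3\cosh3t},
\ee
where $y=x+7t/2$. Define $\Delta=d/2$ and $\theta=\dot d/3$, that is,
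\[
\cosh2\Delta=3\cosh3t,\qquad\theta=\frac{3\sinh3t}{\sinh2\Delta}\in(-1,1).
\]
The superposed form of (\ref{s1}) is
\begin{align*}
2\sqrt{g_1}\,u&=(1+\theta)\tanh(y-\Delta)+(1-\theta)\tanh(y+\Delta),\\
2\sqrt{|g_2|}\,v&=\sqrt{(1-\theta)(3+\theta)}\,\sech(y-\Delta)-\sqrt{(1+\theta)(3-\theta)}\,\sech(y+\Delta).
\end{align*}
Thus at every time $u$ is a superposition of two kinks of the same orientation, and $v$ is a superposition of two pulses. This answers the second problem of \cite{ks3}.

As $t\to\pm\infty$ the solution splits into a kink of velocity $-2$ and a pulse of velocity $-5$. The centres never meet. They approach to the distance $\cosh^{-1}3$ and exchange their roles.

\medskip
{\bf Solution II}

For $\delta>0$ let $X=x+6t\coth^2\delta$, $a=9e^{2(X-t)}$, $b=3e^{2(X-4t)}$, and
\begin{gather*}
Q(b)=1+2b\cosh\delta+b^2,\qquad\tau=Q(b)+aQ(b/9),\\
E=4b(1+a/9)\sinh\delta,\qquad H=2\sqrt a\,Q(-b/3).
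\end{gather*}
We verify in Appendix B that
\be\label{s2}
u=\frac1{\sqrt{|g_1|}}\Big(\coth\delta-\frac E\tau\Big),\qquad v=\frac1{\sqrt{g_2}}\,\frac H\tau
\ee
solves (\ref{model}) provided $g_1<0<g_2$.

Suppose $\delta>\ln3$. At fixed $t$ we have $a=3e^{6t}b$, so $\tau$ is a cubic in $b$. Its signs at $b=0,-e^{-\delta},-e^{\delta},-\infty$ are $+,-,+,-$. It therefore has three distinct negative roots, and partial fractions give
\[
u=\frac{\coth\delta}{\sqrt{|g_1|}}+\sum_{j=1}^3a_j(t)\tanh\big(x-x_j(t)\big),\qquad
v=\sum_{j=1}^3b_j(t)\sech\big(x-x_j(t)\big).
\]
The amplitudes are real, $\sum a_j=0$, and the three centres are real and distinct for all $t$.

\subsection{Superposed Periodic Kink and Pulse Solutions}

{\bf Solution III}

For $0<m<1$ and $g_1g_2<0$, the cn case of (\ref{uv}) is
\begin{align*}
u&=\sqrt{m/|g_1|}\,\big[a_1\sn(x-x_1)+a_2\sn(x-x_2)\big],\\
v&=\sqrt{m/|g_2|}\,\big[b_1\cn(x-x_1)+b_2\cn(x-x_2)\big].
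\end{align*}
The amplitudes are given by (\ref{amp}), and
\[
x_{1,2}=x_c-\tfrac72(2-m)t\pm\tfrac12d,\qquad
\cn(d,m)=\frac m{4-m}\cn\Big(3(4-3m)t+t_0,\frac{m^3}{(4-3m)^2}\Big).
\]
The placement is $T_+$ or $M_+$ if $g_1>0$, and $T_-$ or $M_-$ if $g_1<0$. The separation oscillates periodically about $K$.

\medskip
{\bf Solution IV}

For $1/2<m<1$, $m\ne3/4$, the dn case of (\ref{uv}) is
\begin{align*}
u&=\sqrt{m/|g_1|}\,\big[a_1\sn(x-x_1)+a_2\sn(x-x_2)\big],\\
v&=\sqrt{1/|g_2|}\,\big[b_1\dn(x-x_1)+b_2\dn(x-x_2)\big].
\end{align*}
The amplitudes are again given by (\ref{amp}), and
\[
x_{1,2}=x_c-\tfrac72(2m-1)t\pm\tfrac12d,\qquad
\cn(d,m)=\frac{|4m-3|}{4m-1}\cn\big(3t+t_0,\,m(4m-3)^2\big).
\]
This solution exists for all four sign combinations of $g_1,g_2$. One takes $T_\pm$ if $g_2<0$ and $M_\pm$ if $g_2>0$, with $\pm$ the sign of $g_1$.

\medskip
{\bf Hyperbolic Limit}

In the placement $T_+$, Solutions III and IV both tend to Solution I as $m\to1$.

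\medskip
{\bf Solution V}

The nonlocality allows us to drop the condition (\ref{rows}). Take $\phi,\chi$ in the dn case with $3/4<m<1$, so that $s=-1$. Then
\be\label{s5}
u=A(\chi+\phi),\qquad v=B(\chi-\phi)
\ee
solves (\ref{model}) provided
\be\label{s5c}
g_{11}A^2+g_{12}B^2=g_{21}A^2+g_{22}B^2=\sigma=\pm1,
\ee
with the placement $M_+$ for $\sigma=1$ and $T_-$ for $\sigma=-1$.

Indeed, in these placements $\tilde\chi=\sigma\chi$ and $\tilde\phi=-\sigma\phi$. Hence $u\tilde u/A^2=v\tilde v/B^2=\sigma(\chi^2-\phi^2)$, and $V_1=V_2$ is the potential (\ref{V}).

Eq.~(\ref{s5c}) has a solution with $AB\ne0$ whenever $\det(g_{ij})\neq0$ and $(g_{11}-g_{21})(g_{22}-g_{12})>0$. This is an open set of couplings. Each field is a superposition of two periodic kinks and two periodic pulses. The fields are not proportional, and neither is even or odd. Solutions III to V answer the first problem of \cite{ks3}.

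\medskip
{\bf Solution VI}

Any number of terms is possible if the separations are fixed and the amplitudes rotate. Let $0<m<1$, $n\ge3$ and $\ell=2K/n$, and define $k_0,k_1,k_2$ by
\[
W(y)=\sum_{j=0}^{n-1}e^{2\pi ij/n}\cs(y-j\ell)=\frac1y+k_0+k_1y+k_2y^2+\dots
\]
Since $\overline{W(y)}=-W(-y)$ for real $y$, the numbers $c=6(k_0^2-k_1)$ and $\omega=-12ik_2$ are real. For $g_1>0>g_2$ a solution of (\ref{model}) is
\begin{align*}
u&=g_1^{-1/2}\sum_{j=0}^{n-1}\cos(\omega t+2\pi j/n)\dn(x-ct-j\ell),\\
v&=|g_2|^{-1/2}\sum_{j=0}^{n-1}\sin(\omega t+2\pi j/n)\dn(x-ct-j\ell).
\end{align*}

To see this, put $U(\xi)=\sum_je^{2\pi ij/n}\dn(\xi-j\ell)$. Then $u$ is even, $v$ is odd, and $V_1=V_2=6U(\xi)U(-\xi)$ with $\xi=x-ct$. At $\xi=iK'+y$ we have $U=-iW(y)$ and $U(\xi)U(-\xi)=-y^{-2}-2k_1+k_0^2+O(y^2)$. It follows that
\[
U'''+6U(\xi)U(-\xi)U'-cU'+i\omega U
\]
has no pole at $iK'$. This expression is multiplied by $e^{2\pi i/n}$ under $\xi\to\xi+\ell$ and by $-1$ under $\xi\to\xi+2iK'$. It is therefore entire and bounded, and vanishes. Hence $e^{i\omega t}U(x-ct)$ solves the linear equation, as required.

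Solution VI is a rotating wave of the familiar type for the complex mKdV equation (compare \cite{ps}). Sums weighted by roots of unity are known from the work on cyclic identities \cite{kls}.

\subsection{Uniqueness of the Two-Term Solutions}

\begin{theorem}
Let $0<m\le1$, let the couplings be arbitrary real numbers, and let
\[
u=u_0+\sum_{j=1}^2a_jF_\alpha(x-x_j),\qquad v=v_0+\sum_{j=1}^2b_jF_\beta(x-x_j)
\]
solve (\ref{model}) on $\mathbb R^2$, where $u_0,v_0,a_j,b_j,x_j$ are real analytic functions of $t$. Suppose that $0<d<2K$ for all $t$, that $d$ is not constant, and that no amplitude vanishes identically. Then (\ref{rows}) holds, and $(u,v)$ is Solution I, III or IV. This is up to exchanging the fields, changing their signs, relabelling the centres modulo $2K$, and adding constants to odd fields as described after (\ref{uv}).
\end{theorem}

\begin{proof}
We work on a time interval where the four amplitudes, $\dot d$, $f_\alpha'$ and $f_\beta'$ are all nonzero. The conclusions extend to all $t$ by analyticity. Put $\phi=u-u_0$ and $\chi=v-v_0$.

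Near a pole of $u$, with local coordinate $y$, we have $V_1=-(u_t+u_{xxx})/u_x=-6/y^2+O(1)$. The same holds for $V_2$. A double pole of $V_i$ requires a pole of a reflected field, so
\be\label{sym}
\{x_1(t),x_2(t)\}=\{-x_1(-t),-x_2(-t)\}\pmod{2K}.
\ee
The $V_i$ thus have no other poles, and by Liouville's theorem they have the form assumed in Lemma 1. In particular $u_0,v_0$ are constant.

The amplitudes of $\tilde\phi$ also satisfy (\ref{ca}) and (\ref{cb}). Eq.~(\ref{ca}) fixes their ratio, and then (\ref{cb}) gives $\tilde\phi=\epsilon\phi$ with a constant $\epsilon=\pm1$. Likewise $\tilde\chi=\epsilon'\chi$. Eq.~(\ref{ca}) also gives $\dot d=6f_\alpha'(a_2/a_1-a_1/a_2)$. Hence $a_1^2\ne a_2^2$, and similarly $b_1^2\neq b_2^2$.

The double poles of $V_i$ yield
\be\label{lead}
g_{i1}\epsilon\kappa_\alpha a_j^2+g_{i2}\epsilon'\kappa_\beta b_j^2=-1,\qquad i,j=1,2 .
\ee
This linear system has two different solutions $(a_j^2,b_j^2)$. So its two rows coincide, which is (\ref{rows}), and $g_1g_2\ne0$. If $F_\alpha=F_\beta$, then (\ref{ca}) makes $(b_1,b_2)$ proportional to $(a_1,a_2)$, and (\ref{lead}) gives $a_1^2=a_2^2$. Thus $F_\alpha\ne F_\beta$, and (\ref{k}) and (\ref{energy}) hold.

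If $e_\gamma\le0$, then $|\dot d|\ge3|e_\alpha-e_\beta|>0$ for all $t$, which contradicts $0<d<2K$. So either $\gamma=1$, or $\gamma=2$ and $m>1/2$. For $\gamma=2$ and $m=3/4$, Eq.~(\ref{energy}) forces $d$ to be constant. We are left with the two cases of the table, and $d$ is given by (\ref{d}).

Next, $u\tilde u=u_0^2+(1+\epsilon)u_0\phi+\epsilon\phi^2$, and similarly for $v$. We claim that the linear terms vanish. For $m<1$ this holds because $V_1,\phi^2,\chi^2$ have the periods of $\wp$, whereas $\phi$ and $\chi$ change sign under them in two different ways. For $m=1$ the same argument applies to the $\sech$ field. If $F_\alpha=\tanh$, then (\ref{cb}) shows that $a_1+a_2$ is constant. Letting $x\to\infty$ in $\tilde\phi=\phi$ would give $a_1=-a_2$, which is excluded. So $\epsilon=-1$, and the claim follows. Constants can therefore occur only in odd fields, and we remove them.

By (\ref{ca}), the amplitudes of each field have the form (\ref{sq}), with factors $\lambda_\alpha(t)$ and $\lambda_\beta(t)$. Eq.~(\ref{lead}) then gives
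\[
-g_1\epsilon\kappa_\alpha\lambda_\alpha=g_2\epsilon'\kappa_\beta\lambda_\beta=\frac1{3(e_\alpha-e_\beta)} .
\]
These are the amplitudes of (\ref{amp}) and (\ref{uv}). The calculation leading to (\ref{V}) gives $V_0=-6e_\gamma$, and (\ref{k}) gives (\ref{centres}).

Finally, the reflection in (\ref{sym}) either exchanges the two centres or preserves each. In the first case $d$ is even in $t$ and $x_c\in K\mathbb Z$, which is $T_\pm$ after relabelling. In the second case $x_j(0)\in K\mathbb Z$ and $d(0)=K$, which is $M_\pm$ after relabelling.
\end{proof}

\section{Superposed Travelling Waves}

We now consider solutions depending only on $\xi=x-ct$. A \emph{train} is a nonconstant meromorphic function of $\xi$ which is real on $\mathbb R$, has period $2\pi i$, and has only simple poles, all on the lines $\operatorname{Im}\xi\in\pi/2+\pi\mathbb Z$. We require it to be either \emph{finite}, meaning rational in $e^\xi$ and bounded on $\mathbb R$, or \emph{periodic}, meaning that it has a real period. The real parts of its poles are its \emph{centres}.

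The finite trains are exactly the nonconstant real combinations
\[
A_0+\sum_{j=1}^N\big[A_j\tanh(\xi-\xi_j)+B_j\sech(\xi-\xi_j)\big],\qquad\xi_j\in\mathbb R,
\]
with $N$ arbitrary. Every nonconstant real combination of a constant and of real shifts of $\sn$, $\cn$, $\dn$ with a common modulus $0<m<1$ is a periodic train after rescaling.

\begin{theorem}
Let the couplings be arbitrary real numbers. Let $u,v$ be trains solving (\ref{model}), both finite or both periodic with a common period. Then each field is a constant plus a multiple of one of the following:
\begin{enumerate}
\item a single kink $\tanh(\xi-\xi_1)$ or a single pulse $\sech(\xi-\xi_1)$;
\item a kink--antikink pair $\tanh(\xi-\xi_1)-\tanh(\xi-\xi_2)$;
\item a single function $\cn$ or $\dn$ of a shifted and rescaled argument;
\item a kink--antikink lattice $\sum_{n\in\mathbb Z}[\tanh(\xi-\xi_1-nL)-\tanh(\xi-\xi_2-nL)]$, which is a constant plus a single $\sn$ function when $\xi_2-\xi_1=L/2$.
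\end{enumerate}
Unless $g_{12}=g_{21}=0$, the two fields have the same centres.
\end{theorem}

The proof is in Appendix A. No item can be removed, since all are travelling waves of the scalar mKdV equation and occur here with $v=u$ and suitable couplings.

In particular, no such travelling wave is a superposition of two kinks, of two pulses, or of three or more hyperbolic terms with distinct centres. The Landen transformations \cite{landen} rewrite a single Jacobi function as a sum of many, and so give superposed forms of the periodic solutions in Sec.~III of \cite{ks3}. By Theorem 2, every periodic superposed travelling wave is either a re-expression of this kind or a kink--antikink lattice.

\section{Conclusion and Open Problems}

The coupled nonlocal mKdV model does admit superpositions of two kinks and of two pulses, and periodic superpositions with non-proportional fields. We obtained all two-term solutions with a varying separation, together with solutions having three, four and arbitrarily many terms. We also showed that, for a common width and real shifts, a two-kink or two-pulse superposition cannot travel rigidly, whatever the couplings. Several questions remain.

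\begin{enumerate}
\item Theorem 1 concerns two terms. Is there a hyperbolic superposition with four or more moving centres which stay real for all time?
\item Does Theorem 2 have exceptions if unequal widths or complex shifts are allowed?
\item Are the oscillating Solutions III to V stable?
\item Do coupled nonlocal KdV and Hirota equations have similar solutions with moving centres?
\end{enumerate}

\section*{Appendix A: Proof of Theorem 2}

The equations are $u'''=(c-V_1)u'$ and $v'''=(c-V_2)v'$. The first is also satisfied by $\tilde u$, and the second by $\tilde v$. Below, $y$ is a local coordinate at a pole.

\medskip
{\bf Step 1: The potentials.}
At a pole of $u$ or $\tilde u$ we have $V_1=-6/y^2+O(1)$. Any other pole of $V_1$ is a pole of $v$ or $\tilde v$ at which $u,\tilde u$ are regular. There $V_2=-6/y^2+O(1)$, so $g_{22}\neq0$ and $V_1=-6(g_{12}/g_{22})/y^2+O(1)$. The same argument applies to $V_2$. Complex conjugation preserves the type of a pole, so Liouville's theorem gives
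\be\label{Vsum}
V_i=\text{const}+\sum_jm_{ij}\sech^2(\xi-\xi_j),\qquad m_{ij}\in\mathbb R .
\ee
In particular, $V_i$ has period $i\pi$ and no residues.

\medskip
{\bf Step 2: Two lemmas.}
The covering argument in the first lemma is in the spirit of \cite{eg}.

\begin{lemma}
Let $\psi_1,\psi_2$ be trains, both finite or both periodic with a common period $L$. If both solve $\psi'''=(c-V)\psi'$ with $V$ of period $i\pi$, then $\psi_1'$ and $\psi_2'$ are proportional.
\end{lemma}

\begin{proof}
The Wronskian of $\psi_1',\psi_2'$ is constant. For finite trains it tends to zero at infinity, so it vanishes.

In the periodic case suppose it is nonzero. The shift by $i\pi$ acts on the span of $\psi_1',\psi_2'$ as an involution of determinant one, hence as $\pm1$. So $R=\psi_2'/\psi_1'$ is a nonconstant meromorphic function on the torus $\mathbb C/(L\mathbb Z+i\pi\mathbb Z)$. It takes values in $\mathbb R\cup\{\infty\}$ on both lines $\operatorname{Im}\xi=0$ and $\operatorname{Im}\xi=\pi/2$. As the Wronskian is nonzero, its critical points can only be poles of $\psi_1$ or $\psi_2$. Thus all critical values lie in $\mathbb R\cup\{\infty\}$, and there is no critical point on the real line.

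A thin collar $0<\operatorname{Im}\xi<\eta$ is therefore mapped into the open upper or lower half-plane. The component of the preimage of that half-plane which contains the collar is an unbranched covering of it, and so is simply connected. But the collar contains a closed curve which is not contractible in the torus. This is a contradiction.
\end{proof}

Applying Lemma 2 to $u(\xi)$ and $u(\xi+i\pi)$ gives $u'(\xi+i\pi)=\pm u'(\xi)$. So the residues of $u$ are either all real (kink type) or all imaginary (pulse type).

Applying it to $u$ and $\tilde u$ shows that $u$ is even, or is a constant plus an odd function. Let $\phi$ be $u$ in the first case and its odd part in the second, and define $\chi$ from $v$ in the same way. Then
\be\label{Vh}
V_i=6(h_{i1}\phi^2+h_{i2}\chi^2)+\text{const},
\ee
where the matrix $h$ is $g$ with the signs of its columns possibly changed.

\begin{lemma}
Let $\phi$ be a train of kink or pulse type such that $\phi'''/\phi'$ is a polynomial of degree at most two in $\phi$. Then $\phi$ has one of the forms in Theorem 2.
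\end{lemma}

\begin{proof}
Integrating twice shows that $\phi'^2$ is a polynomial in $\phi$, of degree four because the poles are simple. The residues thus take only two values $\pm\rho$. The equation for $1/\phi$ shows that the residue determines the whole Laurent series. Hence two poles with equal residues differ by a period.

On the line $\operatorname{Im}\xi=\pi/2$, each residue therefore occurs at most once if $\phi$ is finite, and at most once per minimal real period $L$ if $\phi$ is periodic. A train is determined up to a constant by its poles and residues. For kink type this gives a kink, a kink--antikink pair or a lattice. (In the periodic case both residues occur, because $L$ and $i\pi$ are periods.)

For pulse type, suppose both residues occur, at centres $\xi_1$ and $\xi_2$. Then $\xi_1-\xi_2+i\pi$ is a period, and so is $2(\xi_1-\xi_2)$. So $\phi$ is periodic and $\xi_1-\xi_2\equiv L/2$, which gives $\cn$. If only one residue occurs, we obtain $\sech$ or $\dn$.
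\end{proof}

{\bf Step 3: The case $\det g=0$.}
Both potentials have poles, so $V_2=\lambda V_1$ with $\lambda\ne0$. Suppose $\lambda\ne1$. By Step 1, $u$ and $v$ have no common pole. At a pole of $u$ we have $v'\sim y^n$ with $n(n-1)=6\lambda$. At a pole of $v$ we have $u'\sim y^{n'}$ with $n'(n'-1)=6/\lambda$. Here $n,n'$ are nonnegative integers. But the only way to write $36$ as a product of two numbers from $2,6,12,20,30,\dots$ is $6\cdot6$. Hence $\lambda=1$.

By Lemma 2, $v$ is then an affine function of $u$. The centres agree, and Lemma 3 applies to both fields.

\medskip
{\bf Step 4: The case $\det g\ne0$.}
If $g_{12}=g_{21}=0$, Lemma 3 applies at once, so we exclude this case. By (\ref{Vsum}) and (\ref{Vh}), $\phi^2$ and $\chi^2$ have period $i\pi$ and no residues. Let $X_u,X_v$ be the sets of centres. For a set $Y$ of centres put $\Sigma_Y(\zeta)=\sum_{\xi_j\in Y}\csch^2(\zeta-\xi_j)$. On the line $\xi=\zeta+i\pi/2$,
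\be\label{conv}
\chi^2=\text{const}+\sum_{\xi_j\in X_v}\rho_j^2\csch^2(\zeta-\xi_j),
\ee
where $\rho_j$ are the residues. The $\rho_j^2$ are real and have one sign. Since $\csch^2$ is strictly convex, $(\chi^2)''\neq0$ at every regular point of this line. The same holds for $\phi^2$.

Suppose $u$ has a pole on this line at which $v$ is regular. Then $g_{11}\ne0$, and $v'\sim y^n$ with $n(n-1)=6g_{21}/g_{11}$. If $g_{21}\ne0$, then $n\ge2$, so $\chi'=\chi''=0$ and $(\chi^2)''=0$ at that point. This is impossible. Hence $X_u\subset X_v$ if $g_{21}\ne0$. Similarly $X_v\subset X_u$ if $g_{12}\ne0$.

To prove $X_u=X_v$, it remains by symmetry to treat $g_{21}=0$, $g_{12}\ne0$. Then $X_v\subset X_u$, and Lemma 3 applies to $\chi$. Suppose $P=X_u\setminus X_v$ is not empty. Let $\rho$ and $\rho'$ denote residues of $\phi$ and $\chi$. The double poles of the potentials give
\be\label{res}
h_{11}\rho^2=-1\ \text{ on }P,\qquad h_{11}\rho^2+h_{12}\rho'^2=h_{22}\rho'^2=-1\ \text{ on }X_v .
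\ee
So the squared residues are constant on each of the two sets.

At any of its poles $\phi=\rho(y^{-1}+c_1y+c_2y^2+\dots)$, because $\phi^2$ has no residue. Therefore $\phi'''/\phi'-6\phi^2/\rho^2=-6c_1+O(y^2)$. In other words, $V_1+6\phi^2/\rho^2$ is regular there and has zero derivative. By (\ref{res}), this says that $(\chi^2)'=0$ on $P$, and that $(\phi^2/\rho^2-\chi^2/\rho'^2)'=0$ on $X_v$. By (\ref{conv}) and its analogue for $\phi$, every point of $P$ is a critical point of $\Sigma_{X_v}$, and every point of $X_v$ is a critical point of $\Sigma_P$.

For finite trains this fails at the rightmost centre. For periodic trains, each of the two sums has exactly one critical point between consecutive poles, so $P$ and $X_v$ alternate. By Lemma 3, $X_v$ consists of at most two classes modulo a period, and so is symmetric about the midpoint of each gap. Thus $P$ is the set of these midpoints, which is equally spaced. In turn $X_v$ is the set of midpoints of $P$.

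So $X_u$ is equally spaced, with some spacing $\ell$, and $V_1=\text{const}+6\sum_{X_u}\sech^2(\xi-\xi_j)$ has period $\ell$. Lemma 2 gives $u'(\xi+\ell)=\pm u'(\xi)$. Then $\rho^2$ is the same on $P$ and on $X_v$, and (\ref{res}) gives $h_{12}=0$. This contradiction proves $X_u=X_v$.

Finally, $V_1-V_2$ now has no poles and is constant. The rows of $h$ are different, and $\phi^2,\chi^2$ are not constant. Hence $\chi^2=A\phi^2+B$ with $A\ne0$, and Lemma 3 applies to both fields. \hfill$\square$

\section*{Appendix B: Verification of Solution II}

Under $(x,t)\to(-x,-t)$ we have $a\to81/a$ and $b\to9/b$. Each of $\tau,E,H$ is then multiplied by $81/(ab^2)$, so $u$ and $v$ are even. In the variables $(X,t)$, and with Hirota's derivatives $D$, the model follows from
\begin{gather}
H^2+2\tau E\coth\delta-E^2=\tau\tau_{XX}-\tau_X^2,\label{b1}\\
(D_t+D_X^3)H\cdot\tau=(D_t+D_X^3)E\cdot\tau=0.\label{b2}
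\end{gather}
Indeed, (\ref{b1}) says that $V_i=6(\ln\tau)_{XX}-6\coth^2\delta$, and (\ref{b2}) is then the linear equation for $H/\tau$ and $E/\tau$.

Put $C=\cosh\delta$. Both sides of (\ref{b1}) equal
\[
J(b)+a\Big[4+\tfrac{32}9Cb+\tfrac{16C^2+40}9b^2+\tfrac{32}{81}Cb^3+\tfrac4{81}b^4\Big]+a^2J(b/9),
\]
where $J(b)=8Cb+16b^2+8Cb^3$.

The operator $D_t+D_X^3$ multiplies the product of two monomials whose ratio is $a^{n/2}b^l$ by $\Phi(n,l)=(n+2l)^3-n-8l=-\Phi(-n,-l)$. The values needed are
\begin{align*}
\Phi(0,l)&=0&&(l=-1,0,1),\\
\Phi(1,l)&=-12,\ 6,\ 0,\ 18,\ 108&&(l=-2,\dots,2),\\
\Phi(2,l)&=6,\ 6,\ 54&&(l=-1,0,1).
\end{align*}
Apart from common factors, the only coefficients in (\ref{b2}) with nonzero contributions are the following.
\begin{center}
\begin{tabular}{l|ccc}
 & $b$ & $b^2$ & $b^3$\\ \hline
$H\cdot\tau$, order $a^{1/2}$ & $12C-12C$ & $12-12$ & $4C-4C$\\
$H\cdot\tau$, order $a^{3/2}$ & $4C-4C$ & $\frac43-\frac43$ & $\frac4{27}C-\frac4{27}C$\\[1mm]
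$E\cdot\tau$, order $a$ & $6-6$ & $\frac43C-\frac43C$ & $\frac23-\frac23$
\end{tabular}
\end{center}
All of them vanish, which proves (\ref{b2}).

\end{document}
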